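# An elementary proof that annealed Gibbs sampling attains the rate–distortion bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalali and Weissman showed that simulated annealing on "empirical entropy plus distortion", followed by Lempel–Ziv coding, attains the fixed-slope rate–distortion optimum for every finite-alphabet stationary ergodic source. Their proof imports an almost-sure converse coding theorem, the process characterization of the rate–distortion function, Ziv's inequality, and the ergodic theory of inhomogeneous Markov chains. We give a short proof that imports none of these. It starts from the mutual-information definition of $R(D)$ and uses only elementary probability and entropy inequalities. We also determine in what sense the limit over iterations holds.

## 1. The theorem

Let $A$ and $B$ be finite alphabets with $b=|B|\ge2$. Let $X=(X_i)_{i\in\mathbb Z}$ be a stationary ergodic $A$-valued source, let $S$ be the shift, and write $X^n=X_1^n$. Entropies and $\log$ are in base 2. Fix a distortion $d:A\times B\to[0,\infty)$ and a slope $\alpha>0$. For words of equal length put
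$$\rho(x,y)=\alpha\sum_i d(x_i,y_i).$$

Let $R_n(D)$ be the minimum of $I(X^n;V)/n$ over random words $V\in B^n$ with expected per-letter distortion at most $D$, with $\min\emptyset=\infty$. As in [1], define
$$R(D)=\lim_{n\to\infty} R_n(D),\qquad L=\min_{D\ge0}\,[R(D)+\alpha D].$$

**The energy.** Let $k=k_n\to\infty$ with $k_n=o(\log n)$, and take $n>k$. For $y\in B^n$, let $H_k(y)$ be the conditional entropy of $y_i$ given $y_{i-k}^{i-1}$ when $i$ is uniform on $\{k+1,\dots,n\}$. Put
$$\mathcal E_n(x,y)=nH_k(y)+\rho(x,y),\qquad M_n(x)=\operatorname*{arg\,min}_{y\in B^n}\mathcal E_n(x,y).$$

**The algorithm.** Given $x\in A^n$, let $\Delta$ be the largest change in $\mathcal E_n(x,y)$ caused by changing one letter of $y$. Choose $T>0$ with $T\ge n\Delta$, and set
$$\beta_t=T^{-1}\ln(\lfloor t/n\rfloor+1).$$
Start from any word. At step $t\ge1$, pick a uniformly random position. Resample its letter from its conditional law, given the other letters, under the distribution proportional to $e^{-\beta_t\mathcal E_n(x,\cdot)}$. Let $\hat X_{n,r}$ be the word after $r$ steps.

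The encoder sends this word using the Lempel–Ziv (LZ78) code [17], whose length function we call $\ell$. The cost of a reconstruction $y$ is
$$J_n(x,y)=\frac{\ell(y)+\rho(x,y)}{n}.$$

**Theorem** (Jalali–Weissman [1, Theorems 1 and 2]).

(a) *For every $n$ and $x$, the law of $\hat X_{n,r}$ converges as $r\to\infty$ to the uniform law on $M_n(x)$.*

(b) *Almost surely,* $\ \delta_n:=\max_{y\in M_n(X^n)}|J_n(X^n,y)-L|\to0$.

*Consequently*
$$\lim_{n\to\infty}\ \lim_{r\to\infty}J_n(X^n,\hat X_{n,r})=L\qquad\text{a.s.}\tag{1}$$
*The inner limit is in law given $X$, and the limit law is supported in $[L-\delta_n,L+\delta_n]$.*

This statement makes explicit two points that are implicit in [1]. The proof there uses $k_n\to\infty$, and it establishes the inner limit in law. Section 4 shows that neither point can be dropped, and gives versions of (1) that are almost sure in the algorithm's randomness too. We allow $T=n\Delta$, whereas [1] assumes $T>n\Delta$. The separate sliding-block algorithm of [1] is not considered here.

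## 2. Previous work and what is new

The simplest previous proof I know is that of [1]. A journal treatment is [2], and [3] quotes the exhaustive-search result (b) from [1] and [4]. Part (a) is essentially the annealing theorem of Geman and Geman [9]. Hajek [10] found sharp cooling conditions for Metropolis annealing.

Besides Birkhoff's theorem, the proof in [1] has four imported ingredients. We replace each by a direct argument.

| Imported in [1] | Replacement |
|---|---|
| Dobrushin coefficients and the criteria for weak and strong ergodicity [8] | One bounded increasing sequence of numbers (Lemma 1) |
| Ziv's inequality [7] | The AM–GM inequality (Lemma 2) |
| The almost-sure converse of Yang, Zhang and Berger [4, Theorem 5], a sample converse in the sense of Kieffer [5] | Closing the code under concatenation, then a greedy covering (Lemmas 3 and 4) |
| The Gray–Neuhoff–Omura theorem [6], which supplies a near-optimal *jointly ergodic* reconstruction | One random list, then conditioning on the source, with no need for joint ergodicity (Lemmas 5 and 6) |

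The contribution is the proof, not the statements of the lemmas. I have not seen three of its steps used for these purposes: the monotone argument in Lemma 1, the concatenation closure in Lemma 4, and the conditioning step in Lemma 6.

The remaining ideas are borrowed.

- Lemma 1 uses Doeblin's minorization and a variant of separation distance [20]. Monotone unnormalized invariant measures also appear, together with functional inequalities, in [16].
- Lemma 2 streamlines the standard distinct-phrases argument [17, 18].
- Lemma 3 is half of Kingman's theorem [12], proved by the covering argument of Katznelson–Weiss [13] and Steele [14]. Derriennic [15] used almost-subadditivity to prove the Shannon–McMillan–Breiman theorem.
- Lemma 5 is a finite-alphabet variant of the one-shot bound of Li and El Gamal [11, Theorem 2], and its selection rule is modelled on theirs. Coding an index into an infinite random list also appears in [19].
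- Making a block code stationary by a random offset, as in Lemma 6, is classical.

None of these results is assumed below.

## 3. The proof

### 3.1 Preliminaries

Gibbs' inequality says that $H(V)\le\mathbb E[-\log Q(V)]$ whenever $Q\ge0$ has total mass at most 1. Applied in each context, it gives
$$(n-k)H_k(y)=\min_q\sum_{i=k+1}^n-\log q(y_i\mid y_{i-k}^{i-1}),\tag{2}$$
where $q$ ranges over conditional laws of a letter given $k$ letters.

LZ78 cuts a word $y$ into $c$ distinct nonempty phrases and a possibly empty remainder. It describes each piece by a pointer to an earlier phrase and one letter. The code is prefix-free on each $B^n$. Hence, for a constant $C=C(b)$,
$$\sum_{y\in B^n}2^{-\ell(y)}\le1,\qquad \ell(y)\le c\log c+Cc.\tag{3}$$
We use nothing else about it. We write $\pi(s)=1/(s(s+1))$, a probability distribution on $s\ge1$.

Finally,
$$L_n:=\frac1n\min_V\,[I(X^n;V)+\mathbb E\rho(X^n,V)]=\min_D\,[R_n(D)+\alpha D]\ \longrightarrow\ L.\tag{4}$$
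Indeed, $L_n\le R_n(D)+\alpha D$ for each $D$, so $\limsup L_n\le L$. For the reverse inequality, take minimizers $D_n\in[0,\max d]$ and a subsequence along which $L_n\to\liminf L_n$ and $D_n\to D_*$. For $D>D_*$, eventually $R_n(D_n)\ge R_n(D)$. Therefore $\liminf L_n\ge R(D)+\alpha D_*\ge L-\alpha(D-D_*)$. Let $D\downarrow D_*$.

### 3.2 Annealing finds the minimizers

**Lemma 1.** *Part (a) of the theorem holds.*

*Proof.* Fix $n$ and $x$, and write $\mathcal E=\mathcal E_n(x,\cdot)$ and $M=M_n(x)$. Let $P_t$ be the transition matrix of step $t$ and $\mu_t$ the law after $t$ steps. Measures are row vectors, compared entrywise, and $|\cdot|$ denotes total mass.

Step $t$ writes a prescribed letter at a prescribed position with probability at least $e^{-\beta_t\Delta}/(nb)$. Any word can be written from left to right in $n$ steps, and $n\Delta\beta_{t+n}\le\ln(t+2)$. Thus
$$\text{every entry of }P_{t+1}\cdots P_{t+n}\text{ is at least }\ \varepsilon_t:=\frac{(nb)^{-n}}{t+2}.\tag{5}$$

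The unnormalized Gibbs weights $w_t=e^{-\beta_t(\mathcal E-\min\mathcal E)}\le1$ decrease to the indicator $\mathbf 1_M$. Resampling a coordinate from its conditional law preserves a measure, so
$$w_tP_{t+1}\ge w_{t+1}P_{t+1}=w_{t+1}.$$

Let $a_t$ be the largest number such that $\nu_t:=\mu_t-a_tw_t\ge0$. Then $0\le a_t\le1$, since $w_t=1$ on $M$. For $j\ge1$,
$$\mu_{t+j}\ge a_tw_{t+j}+\nu_tP_{t+1}\cdots P_{t+j}.$$
Taking $j=1$ shows that $a_t$ increases to a limit $a$. Hence $|\nu_t|=1-a_t|w_t|$ converges. Taking $j=n$, and using (5) and $w_{t+n}\le1$, gives
$$a_{t+n}\ge a_t+\varepsilon_t|\nu_t|.$$
Since $a_t\le1$ and $\sum_j\varepsilon_{jn}=\infty$, the limit of $|\nu_t|$ is $0$. So $\mu_t\to a\mathbf 1_M$, which must be the uniform law on $M$. ∎

### 3.3 The energy bounds the cost

**Lemma 2.** *Uniformly in $y\in B^n$, we have $\ell(y)\le nH_k(y)+o(n)$.*

*Proof.* Let $q$ attain the minimum in (2). Generate a random word by drawing its length from $\pi$, its first $k$ letters uniformly (all its letters, if it is shorter), and each later letter from $q$. Call its law $p$.

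The phrases $v_1,\dots,v_c$ of $y$ are distinct, so $\sum_jp(v_j)\le1$. By AM–GM, $\prod_jp(v_j)\le c^{-c}$. The transitions inside phrases contribute a subset of the nonnegative terms in (2). Therefore
$$c\log c\le\sum_j-\log p(v_j)\le nH_k(y)+\sum_j\big[k\log b+2\log(|v_j|+1)\big].$$
By (3),
$$\ell(y)-nH_k(y)\le\sum_j\eta(|v_j|),\qquad \eta(s):=C+k\log b+2\log(s+1).$$
Put $h=\frac12\log_bn$. At most $2\sqrt n$ phrases are shorter than $h$, and together they contribute $O(\sqrt n\log n)$. Since $\eta(s)/s$ is decreasing, the others contribute at most $n\,\eta(h)/h$. This is $o(n)$ because $k=o(\log n)$. ∎

### 3.4 No reconstruction beats $L$

**Lemma 3.** *Let $g_n$ be measurable functions of $X$ with $0\le g_n\le Kn$ and $g_{i+j}\le g_i+g_j\circ S^i$. Then almost surely*
$$\liminf_n g_n/n\ \ge\ \limsup_n\mathbb Eg_n/n.$$

*Proof.* The bounded function $\gamma=\liminf g_n/n$ satisfies $\gamma\le\gamma\circ S$. The two sides have the same mean, so they agree a.s. By ergodicity, $\gamma$ is a.s. constant.

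Fix $\varepsilon>0$. Choose $N$ so that the event
$$F=\{g_j>(\gamma+\varepsilon)j\text{ for all }1\le j\le N\}$$
has probability less than $\varepsilon$. Start at $i=0$ and proceed as follows while $i\le n-N$. If $S^iX\notin F$, advance by some $j\le N$ with $g_j(S^iX)\le(\gamma+\varepsilon)j$. Otherwise advance by 1. At the end fewer than $N$ positions remain, so subadditivity gives
$$g_n\le(\gamma+\varepsilon)n+K\sum_{i=0}^{n-1}\mathbf 1_F(S^iX)+KN.$$
Taking expectations yields $\limsup\mathbb Eg_n/n\le\gamma+\varepsilon+K\varepsilon$. ∎

For bounded measurable $\varphi$, the choice $g_n=\sum_{i=1}^n(\sup\varphi-\varphi\circ S^i)$ gives the part of Birkhoff's theorem that we need:
$$\limsup_n\frac1n\sum_{i=1}^n\varphi(S^iX)\le\mathbb E\varphi(X)\qquad\text{a.s.}\tag{6}$$

The length $\ell$ need not be subadditive. We make it so by allowing the coder to restart.

**Lemma 4.** *Almost surely, $\liminf_n\min_yJ_n(X^n,y)\ge L$.*

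*Proof.* Maximizing over all factorizations into nonempty words, define
$$Q(y)=\max_{y=v_1\cdots v_r}\ \prod_{j=1}^r\pi(|v_j|)\,2^{-\ell(v_j)}.$$
Then $Q(yy')\ge Q(y)Q(y')$. Bounding the maximum by a sum and using (3),
$$\sum_{y\in B^n}Q(y)\le\sum_{r\ge1}\ \sum_{s_1+\dots+s_r=n}\ \prod_{j=1}^r\pi(s_j)\le1.$$
The last inequality holds because the double sum is the probability that a walk with independent $\pi$-distributed steps visits $n$.

Put
$$g_n=\min_{y\in B^n}\,[-\log Q(y)+\rho(X^n,y)]\ge0.$$
Concatenating minimizers shows that $g_{i+j}\le g_i+g_j\circ S^i$, and hence $g_n\le n\max g_1$. If $V=V(X^n)$ is a minimizer, Gibbs' inequality and $H(V)\ge I(X^n;V)$ give
$$\mathbb Eg_n\ge H(V)+\mathbb E\rho(X^n,V)\ge nL_n.$$
By Lemma 3 and (4), $\liminf g_n/n\ge L$ a.s. Finally, the factorization with one factor shows that, for every $y\in B^n$,
$$g_n\le nJ_n(X^n,y)+\log(n(n+1)).\qquad∎$$

### 3.5 The minimum energy is at most $nL+o(n)$

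**Lemma 5.** *Let $m\ge1$ and $U=X^m$. There is a map $f:A^m\to B^m$ with*
$$H(f(U))+\mathbb E\rho(U,f(U))\le mL_m+\log e+\log(1+m\ln b).$$

*Proof.* Let $V$ attain $L_m$ in (4), and put $Z(u)=\sum_vP_V(v)2^{-\rho(u,v)}$. The relative entropy of $P_{UV}$ with respect to the probability distribution $P_U(u)P_V(v)2^{-\rho(u,v)}/Z(u)$ equals $mL_m+\mathbb E\log Z(U)$. It is nonnegative, so
$$-\mathbb E\log Z(U)\le mL_m.$$

Draw a list $V_1,V_2,\dots$ i.i.d. from $P_V$, independently of $U$, and set
$$G(u)=\min_{i\ge1}\ i\,2^{\rho(u,V_i)}.$$
For $s>0$,
$$\mathbb P(G(u)>s)=\prod_{i\ge1}\Big(1-\mathbb P\big(i\le s2^{-\rho(u,V)}\big)\Big)\le\exp\Big(-\mathbb E\big\lfloor s2^{-\rho(u,V)}\big\rfloor\Big)\le e^{1-sZ(u)}.$$
Integrating over $s$ gives $\mathbb EG(u)\le e/Z(u)$. By Jensen's inequality,
$$\mathbb E\log G(U)\le\log e+mL_m.$$

Fix a list for which this bound holds with the expectation over $U$ alone. Delete repeated words and renumber. This does not increase $G$, and it leaves at most $b^m$ words.

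Let $i(u)$ be a minimizing index and $f(u)$ the corresponding word, so that $\log G(u)=\log i(u)+\rho(u,f(u))$. Since $\sum_{i\le b^m}1/i\le1+m\ln b$, Gibbs' inequality gives
$$H(f(U))\le\mathbb E\log i(U)+\log(1+m\ln b).$$
Add $\mathbb E\rho(U,f(U))$ to both sides. ∎

**Lemma 6.** *Almost surely, $\limsup_n\frac1n\min_y\mathcal E_n(X^n,y)\le L$.*

*Proof.* Cut $\mathbb Z$ into consecutive blocks of length $m$, with a uniformly random offset independent of $X$. Apply the map $f$ of Lemma 5 to each block of $X$, and call the resulting process $Y$. The pair $(X,Y)$ is stationary, though not necessarily ergodic, and
$$\mathbb E\rho(X_0,Y_0)=\mathbb E\rho(U,f(U))/m.$$
An interval of length $j$ meets at most $j/m+2$ blocks. Using stationarity and the chain rule, and then conditioning on the offset,
$$j\,H(Y_0\mid Y_{-j}^{-1})\le H(Y_1^j)\le\log m+(j/m+2)\,H(f(U)).$$

Let $q$ be the conditional law of $Y_0$ given $Y_{-j}^{-1}$, and put
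$$\xi_i=-\log q(Y_i\mid Y_{i-j}^{i-1})+\rho(X_i,Y_i)\ge0.$$
Then $\mathbb E\xi_0=H(Y_0\mid Y_{-j}^{-1})+\mathbb E\rho(X_0,Y_0)$. Given $\varepsilon>0$, Lemma 5 and (4) therefore let us fix $m$, and then $j$, so that $\mathbb E\xi_0\le L+\varepsilon$.

The variable $\xi_0$ is a.s. finite and takes finitely many values. So $\varphi(X)=\mathbb E[\xi_0\mid X]$ has a bounded version. By joint stationarity, $\mathbb E[\xi_i\mid X]=\varphi(S^iX)$.

Once $k_n\ge j$, the law $q$ is admissible in (2). Since $H_k\le\log b$,
$$\min_y\mathcal E_n(X^n,y)\le\mathcal E_n(X^n,Y_1^n)\le k\log b+\sum_{i=1}^n\xi_i.$$
The left side depends only on $X$. Taking conditional expectations given $X$ yields
$$\min_y\mathcal E_n(X^n,y)\le k\log b+\sum_{i=1}^n\varphi(S^iX)\qquad\text{a.s.}$$
Divide by $n$, apply (6), and let $\varepsilon\downarrow0$ along a sequence. ∎

### 3.6 Proof of the theorem

Part (a) is Lemma 1. For (b), apply Lemmas 4, 2 and 6, in that order. Almost surely, and uniformly in $y\in M_n(X^n)$,
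$$L-o(1)\ \le\ J_n(X^n,y)\ \le\ \tfrac1n\mathcal E_n(X^n,y)+o(1)\ \le\ L+o(1).$$
This is (b). Together, (a) and (b) give (1). ∎

## 4. The sense of the double limit

This section is not needed for the theorem. Write $J_{n,r}=J_n(X^n,\hat X_{n,r})$. "Almost surely" now refers to the source and the algorithm together.

**Proposition.**

1. *Almost surely, $\lim_n\lim_r\mathbb E[\,|J_{n,r}-L|\mid X]=0$. Also $\lim_n\lim_r\mathbb EJ_{n,r}=L$.*
2. *There are integers $r_n$, not depending on the law of the source, such that $J_{n,r'_n}\to L$ a.s. for every deterministic sequence $r'_n\ge r_n$.*
3. *If the encoder outputs the earliest lowest-energy word seen so far, then (1) holds a.s. with both limits pathwise.*
4. *For the unmodified algorithm, $\lim_n\liminf_rJ_{n,r}=L$ a.s. However, for all large $n$, the pathwise limit $\lim_rJ_{n,r}$ a.s. does not exist.*

*Proof.* (1) By (a), the first inner limit exists and is at most $\delta_n$. The costs $J_n$ are uniformly bounded by Lemma 2, so dominated convergence gives the second claim.

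(2) For each $n$ there are finitely many inputs and starting words. By (a), we can choose $r_n$ so that $\mathbb P(\hat X_{n,r}\notin M_n(x))\le n^{-2}$ for all of them and all $r\ge r_n$. Apply the Borel–Cantelli lemma and (b).

(3) By (5), the probability of avoiding a given word at all the times $t+n,t+2n,\dots$ is at most $\prod_{j\ge0}(1-\varepsilon_{t+jn})=0$. So the chain a.s. visits every word infinitely often. (Recurrence in annealing is studied in general in [21].) In particular, the retained word is eventually a fixed element of $M_n(X^n)$, and (b) applies.

(4) By the same recurrence, a.s.
$$\liminf_rJ_{n,r}=\min_yJ_n(X^n,y),\qquad\limsup_rJ_{n,r}=\max_yJ_n(X^n,y).$$
The minimum tends to $L$ by Lemma 4 and (b).

It remains to show that $J_n(x,\cdot)$ is not constant for large $n$. Compare a uniformly random word with a uniformly random constant word. They have the same expected distortion from $x$. The first has expected code length at least $n\log b$, by (3) and Gibbs' inequality. The second has $H_k=0$, so its code length is $o(n)$ by Lemma 2. ∎

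Thus the inner limit in [1, Theorem 2] cannot be read pathwise for the last iterate.

The condition $k_n\to\infty$, which is stated explicitly in [3], also cannot be omitted. Take $k=0$, $\alpha=1$, binary Hamming distortion, and the source $\dots0101\dots$ with a random phase. Then $L=0$. For even $n$, a word whose rarer letter has frequency $p$ has $H_0\ge2p$ and per-letter distortion at least $\frac12-p$. Its energy is therefore at least $n(\frac12+p)$, while the constant words have energy $n/2$. So the minimizers are the constant words, and their cost is at least $\frac12$.

## References

1. S. Jalali and T. Weissman, Rate-distortion via Markov chain Monte Carlo, arXiv:0808.4156.
2. S. Jalali and T. Weissman, Block and sliding-block lossy compression via MCMC, *IEEE Trans. Commun.* 60 (2012).
3. S. Jalali, A. Montanari and T. Weissman, Lossy compression of discrete sources via Viterbi algorithm, arXiv:1011.3761.
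4. E.-H. Yang, Z. Zhang and T. Berger, Fixed-slope universal lossy data compression, *IEEE Trans. Inform. Theory* 43 (1997), 1465–1476.
5. J. C. Kieffer, Sample converses in source coding theory, *IEEE Trans. Inform. Theory* 37 (1991), 263–268.
6. R. M. Gray, D. L. Neuhoff and J. K. Omura, Process definitions of distortion-rate functions and source coding theorems, *IEEE Trans. Inform. Theory* 21 (1975), 524–532.
7. E. Plotnik, M. J. Weinberger and J. Ziv, Upper bounds on the probability of sequences emitted by finite-state sources and on the redundancy of the Lempel–Ziv algorithm, *IEEE Trans. Inform. Theory* 38 (1992), 66–72.
8. P. Brémaud, *Markov Chains: Gibbs Fields, Monte Carlo Simulation, and Queues*, Springer, 1999.
9. S. Geman and D. Geman, Stochastic relaxation, Gibbs distributions, and the Bayesian restoration of images, *IEEE Trans. Pattern Anal. Mach. Intell.* 6 (1984), 721–741.
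10. B. Hajek, Cooling schedules for optimal annealing, *Math. Oper. Res.* 13 (1988), 311–329.
11. C. T. Li and A. El Gamal, Strong functional representation lemma and applications to coding theorems, *IEEE Trans. Inform. Theory* 64 (2018); arXiv:1701.02827.
12. J. F. C. Kingman, The ergodic theory of subadditive stochastic processes, *J. Roy. Statist. Soc. B* 30 (1968), 499–510.
13. Y. Katznelson and B. Weiss, A simple proof of some ergodic theorems, *Israel J. Math.* 42 (1982), 291–296.
14. J. M. Steele, Kingman's subadditive ergodic theorem, *Ann. Inst. H. Poincaré Probab. Statist.* 25 (1989), 93–98.
15. Y. Derriennic, Un théorème ergodique presque sous-additif, *Ann. Probab.* 11 (1983), 669–677.
16. N. Moumeni, Quantitative merging for time-inhomogeneous Markov chains in non-decreasing environments via functional inequalities, arXiv:2404.11432.
17. J. Ziv and A. Lempel, Compression of individual sequences via variable-rate coding, *IEEE Trans. Inform. Theory* 24 (1978), 530–536.
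18. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
19. I. Kontoyiannis and J. Zhang, Arbitrary source models and Bayesian codebooks in rate-distortion theory, *IEEE Trans. Inform. Theory* 48 (2002), 2276–2290.
20. D. Aldous and P. Diaconis, Strong uniform times and finite random walks, *Adv. in Appl. Math.* 8 (1987), 69–97.
21. D. P. Connors and P. R. Kumar, Balance of recurrence order in time-inhomogeneous Markov chains with application to simulated annealing, *Probab. Engrg. Inform. Sci.* 2 (1988).
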